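\documentclass{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Exact regularity of the Liouville current]{The exact regularity of the Liouville current as a function of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Liouville current of a negatively curved metric on a closed manifold is a measure on a space of geodesics which does not depend on the metric. We show that, when tested against functions with modulus of continuity $\omega$, it is a $C^k$ function of the metric as soon as $\int_0\omega(r)\,|\log r|^{k/2-1}\,dr/r$ converges. The same holds on the Teichm\"uller space of any hyperbolic surface. The condition is necessary for every deformation which does not merely rescale the current to first order, and in particular in every direction of the Teichm\"uller space of a closed surface. On that space the Liouville map is real analytic only if the modulus is H\"older.
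\end{abstract}

\maketitle

Let $M$ be a closed connected manifold with a riemannian metric $m$ of negative curvature. The oriented geodesics of the universal covering $\widetilde M$ form a space $G(\widetilde M)$ which, together with its H\"older structure and the action of $\pi_1(M)$, is the same for all such metrics. The Liouville measure of the geodesic flow induces an invariant measure $L_m$ on this space, the \emph{Liouville current} of $m$. A deformation of the metric therefore produces a family of measures on one fixed space, and one can ask how regular this family is.

The answer depends on the functions against which the measures are integrated. For hyperbolic metrics on a closed surface, Bonahon and S\"ozen \cite{BS} proved that $m\mapsto L_m$ is continuously differentiable when the test functions are H\"older continuous. Here we find, for each order of differentiability, the exact condition on the modulus of continuity of the test functions. We do this in all dimensions and in variable curvature.

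A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. For a compact $K\subset G(\widetilde M)$, let $H_K^\omega$ be the Banach space of functions with support in $K$ whose modulus of continuity is $O(\omega)$; see Section~\ref{sect:Currents}. Set
\begin{equation*}
I_k(\omega)=\int_0^{1/2}\omega(r)\,\lvert\log r\rvert^{\frac k2-1}\,\frac{dr}{r}.
\end{equation*}
A \emph{smooth family} of metrics $m_t$ is one that is jointly $C^\infty$ in the point of $M$ and in a parameter $t$, which ranges over an open subset of a euclidean space. When $t$ is real, we say that the family is \emph{non-degenerate} at $0$ if the linear form $\frac{d}{dt}L_{m_t}|_{t=0}$ on compactly supported H\"older functions is not a scalar multiple of $L_{m_0}$. This derivative exists by part (a) below.

\begin{theorem}
\label{thm:Main}
Let $m_t$ be a smooth family of negatively curved metrics on the closed manifold $M$, let $\omega$ be a modulus, and let $k\geq1$ be an integer.
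\begin{enumerate}
\item[(a)] If $I_k(\omega)<\infty$ then, for every compact $K\subset G(\widetilde M)$, the map $t\mapsto L_{m_t}\in(H_K^\omega)^*$ is of class $C^k$ for the dual norm.
\end{enumerate}
Suppose in addition that $t$ is real and that the family is non-degenerate at $0$. Then there is a compact $K$ for which the following holds.
\begin{enumerate}
\item[(b)] If $I_k(\omega)=\infty$, there is a $\varphi\in H_K^\omega$ such that $t\mapsto\int\varphi\,dL_{m_t}$ is not $k$ times differentiable at $0$.
\item[(c)] If there is no $\nu>0$ with $\omega(r)=O(r^\nu)$ as $r\to0$, there is a $\varphi\in H_K^\omega$ such that $t\mapsto\int\varphi\,dL_{m_t}$ is not real analytic at $0$.
\end{enumerate}
\end{theorem}

For example, if $\omega(r)=\lvert\log r\rvert^{-s}$ near $0$, a non-degenerate family of Liouville currents is $C^k$ exactly when $s>k/2$. Dini's condition $\int_0\omega(r)\,dr/r<\infty$ is the threshold for two derivatives, and one derivative requires strictly less.

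Some hypothesis is needed in (b) and (c), as homotheties and isotopies show. Proposition~\ref{prop:Periodic} shows that a family is non-degenerate as soon as the unstable jacobian of one closed geodesic has non-zero derivative, and that such families pass through every negatively curved metric.

For hyperbolic surfaces the positive part of the theorem does not need compactness. Let $\mathcal T(S)$ be the quasiconformal Teichm\"uller space of a surface $S=\mathbb H^2/\Gamma$. It is a Banach manifold, possibly of infinite dimension.

\begin{theorem}
\label{thm:Teich}
Let $S$ be any hyperbolic Riemann surface. If $I_k(\omega)<\infty$, the Liouville map $L:\mathcal T(S)\to(H_K^\omega)^*$ is of class $C^k$ for every compact $K\subset G(\widetilde S)$. This remains true for the uniform norm
\begin{equation}
\label{eqn:Uniform}
\|W\|=\sup\bigl\{|W(\varphi\circ\gamma)|;\ \varphi\in H_K^\omega,\ \|\varphi\|_\omega\leq1,\ \gamma\in\mathrm{PSL}_2(\R)\bigr\}.
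\end{equation}
If $S$ is closed, $L:\mathcal T(S)\to(H_K^\omega)^*$ is $C^k$ for every $K$ if and only if $I_k(\omega)<\infty$, and it is real analytic for every $K$ if and only if $\omega(r)=O(r^\nu)$ for some $\nu>0$.
\end{theorem}

The Liouville map was introduced by Bonahon \cite{Bon}. The main theorem of \cite{BS} follows from the case where $S$ is closed, $k=1$ and $\omega(r)=r^\nu$. \v Sari\'c \cite{Sar} extended it to all hyperbolic surfaces, with norms of the type (\ref{eqn:Uniform}). Otal \cite{Ota} then proved that, for every $\nu\in(0,1]$, the Liouville map is real analytic for the norm (\ref{eqn:Uniform}) associated to $\omega(r)=r^\nu$. Dong and \v Sari\'c \cite{DS} gave another proof of analyticity, and formulas for the first two derivatives are in \cite{DSW}. All these results concern H\"older test functions. The sufficiency of the H\"older condition in the last clause of Theorem~\ref{thm:Teich} is Otal's theorem, which we only quote. What we add to it is that it holds for no larger class $H_K^\omega$, while each finite order of differentiability persists on a much larger class, which we identify.

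In variable curvature, the closest earlier results are those on the smooth dependence of entropy and equilibrium states on an Anosov flow \cite{KKPW, Con}. One can expect their methods to give Theorem~\ref{thm:Main}(a) for H\"older moduli. Our proof uses neither symbolic dynamics nor transfer operators.

Both theorems come from one estimate: against bounded functions which vary at scale $\e^{-n}$, the $k$--th derivative of $L_{m_t}$ has size exactly $n^{k/2}$. To see this, we replace each geodesic by the two points where it crosses a sphere of radius comparable to $n$. The Liouville current then acquires an explicit density, whose logarithm has derivatives of size $O(n)$ in $t$. This gives the bound $n^k$. Because the densities are positive and have bounded mass, the first logarithmic derivative is in fact of size $\sqrt n$ on most of the space, and the bound improves to $n^{k/2}$. For the lower bound, we rescale $t$ by $\sqrt n$ and pass to a limit.

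This rescaling is borrowed from Le Cam's theory of locally asymptotically quadratic families \cite{LY}, and Lemma~\ref{lem:Fisher} is a Cram\'er--Rao argument; see \cite{DKLL} for a statistical treatment of families of Gibbs measures. A similar gain from $n$ to $\sqrt n$ underlies Makarov's work on Bloch functions \cite{Mak}. For non-compact surfaces we use the complexified cross-ratios of small boxes, as in \cite{DS}.

\section{Geodesics and test functions}
\label{sect:Currents}

We use standard facts on Gromov hyperbolic spaces, for which \cite{BH} is a reference. The boundary $\partial_\infty\widetilde M$ does not depend on the negatively curved metric on $M$, and an oriented geodesic is determined by its end points. Thus
\begin{equation*}
G=G(\widetilde M)=\{(x,y)\in\partial_\infty\widetilde M\times\partial_\infty\widetilde M;\ x\neq y\}.
\end{equation*}
Take a metric of curvature $\leq-\kappa^2<0$ and a base point $O\in\widetilde M$, and let $(x|y)$ be the Gromov product at $O$. Then $\e^{-\kappa(x|y)}$ is a distance on $\partial_\infty\widetilde M$ \cite{Bou}. We call it a \emph{visual distance}, and use the same name for the distance on $G$ given by the maximum over the two factors. Any two visual distances are H\"older equivalent, and each element of $\pi_1(M)$ is bi-Lipschitz for each of them. For $\mathbb H^2$ and $\kappa=1$, the visual distance is bi-Lipschitz to the angle metric used in \cite{BS}.

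Fix a visual distance $d$ once and for all; in Theorem~\ref{thm:Teich} it is the one of $\widetilde S=\mathbb H^2$ with $\kappa=1$. For $\varphi:G\to\R$, set
\begin{equation*}
\osc(\varphi,r)=\sup_{d(h,h')\leq r}|\varphi(h)-\varphi(h')|,\qquad
\|\varphi\|_\omega=\|\varphi\|_\infty+\sup_{r>0}\frac{\osc(\varphi,r)}{\omega(r)}.
\end{equation*}
The space $H_K^\omega$ consists of the $\varphi$ with support in $K$ and $\|\varphi\|_\omega<\infty$. When $\omega(r)=r^\nu$ with $0<\nu\leq1$, we denote the norm by $\|\varphi\|_\nu$. By concavity, $\omega(r)/r$ is non-increasing. In particular $H_K^\omega$ contains the Lipschitz functions with support in $K$. The oscillation for another distance $\delta$ is denoted by $\osc_\delta$.

\begin{lemma}
\label{lem:Reg}
For every bounded function $\varphi$ on $G$ and every $r>0$, there is a function $\varphi^{[r]}$ with Lipschitz constant at most $2\|\varphi\|_\infty/r$, lying at each point between $0$ and $\varphi$, and such that $\|\varphi-\varphi^{[r]}\|_\infty\leq\osc(\varphi,r)$.
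\end{lemma}

\begin{proof}
If $\varphi\geq0$, take $\varphi^{[r]}(h)=\inf_{h'}\bigl(\varphi(h')+\|\varphi\|_\infty\,d(h,h')/r\bigr)$, and note that the $h'$ with $d(h,h')>r$ do not affect the infimum. In general, treat the positive and negative parts of $\varphi$ separately.
\end{proof}

The integral of $\varphi$ against a measure $L$ will be written $L(\varphi)$. The notation $u\prec v$ stands for $|u|\leq Cv$, and $u\asymp v$ for a two-sided bound. The constant $C$ may depend on the family of metrics, on compact sets, on $\omega$ or $\nu$, and on the order of differentiation. It never depends on the test function or on the scales $n$, $N$.

\section{The Liouville current and Jacobi fields}
\label{sect:Jacobi}

The Liouville current of $m$ is defined by the property that the Liouville measure of $T^1\widetilde M$ is $dL_m\,ds$, where $s$ is arc length along the geodesics. For $p\neq q$ in $\widetilde M$, define $J(p,q)$ by writing the volume in polar coordinates $q=\exp_p(rv)$ as $J(p,q)\,dv\,dr$. Since the Liouville measure is also $d\mathrm{vol}(p)\,dv$, we get
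\begin{equation}
\label{eqn:Volume}
dL_m(h)\,ds\,ds'=\frac{d\mathrm{vol}(p)\,d\mathrm{vol}(q)}{J(p,q)}\qquad\text{for }p=h(s),\ q=h(s'),\ s<s'.
\end{equation}
Reversing the geodesics shows that $J$ is symmetric. Suppose now that geodesics are parametrized by the points $p$, $q$ where they cross two hypersurfaces, making acute angles $\theta(p)$, $\theta(q)$ with the normals. Then $dL_m=\cos\theta(p)\,d\mathrm{area}(p)\,dv$ and $J(p,q)\,dv=\cos\theta(q)\,d\mathrm{area}(q)$, so that
\begin{equation}
\label{eqn:Area}
dL_m=\frac{\cos\theta(p)\cos\theta(q)}{J(p,q)}\,d\mathrm{area}(p)\,d\mathrm{area}(q).
\end{equation}

Let $m_t$ be a smooth family, and let $B$ be an open ball centered at $0$ whose closure is contained in the parameter domain. The sectional curvatures of the $m_t$ with $t\in B$ lie in some interval $[-\kappa_1^2,-\kappa^2]$ with $\kappa>0$. A subscript $t$ refers to the metric $m_t$; in particular $L_t=L_{m_t}$. The letter $D$ denotes differentiation in $t$.

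\begin{lemma}
\label{lem:Jacobi}
The following bounds hold uniformly for $t\in B$ and $p,q\in\widetilde M$ with $\ell=\dist_t(p,q)\geq1$.
\begin{enumerate}
\item[(i)] The unit tangent vectors at $p$ and $q$ of the $m_t$--geodesic from $p$ to $q$ have bounded derivatives of each order in $t$.
\item[(ii)] $\|D^j\log J_t(p,q)\|\prec\ell$ for each $j\geq1$.
\item[(iii)] The gradient of $\log J_t$ in $(p,q)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By polarization, it is enough to bound derivatives at a point $t_0$ along a line, so we treat $t$ as real. Use Fermi coordinates $(s,y)$ for $m_{t_0}$, built from a parallel orthonormal frame along the geodesic from $p=(0,0)$ to $q=(\ell,0)$. As $M$ is compact, each derivative in $(t,s,y)$ of the coefficients of $m_t$ is uniformly bounded along the axis $y=0$. The $m_t$--geodesics which are graphs $s\mapsto(s,y(s))$ are the solutions of an equation
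\begin{equation*}
y''=\Psi(t,s,y,y'),
\end{equation*}
and each derivative of $\Psi$ is uniformly bounded at the points $(t_0,s,0,0)$. At these points $\Psi=0$ and, by the Jacobi equation, $\Psi_{y'}=0$ and $\Psi_y=-R(s)$. Here $R(s)$ is symmetric with eigenvalues in $[-\kappa_1^2,-\kappa^2]$.

There are no conjugate points. So, for $t$ near $t_0$, the $m_t$--geodesic from $p$ to $q$ is a graph $y(t,s)$ which is smooth in $t$. We need no control on the size of this neighborhood of $t_0$. The derivative $y_j=\partial_t^jy|_{t_0}$ satisfies
\begin{equation*}
y_j''+Ry_j=z_j,\qquad y_j(0)=y_j(\ell)=0,
\end{equation*}
where $z_j$ is a polynomial with bounded coefficients in the $y_i$, $y_i'$ with $1\leq i<j$. At an interior maximum of $|y_j|^2$ we have $0\geq\langle y_j'',y_j\rangle\geq\kappa^2|y_j|^2-|z_j||y_j|$. Hence $\sup|y_j|\leq\kappa^{-2}\sup|z_j|$. The equation then bounds $y_j''$, and therefore also $y_j'$ since $\ell\geq1$. By induction, all $y_j$ and $y_j'$ are uniformly bounded. This proves (i).

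Let the matrix $A(t,s)$ solve the linearized equation along $y(t,\cdot)$,
\begin{equation*}
A''=\Psi_yA+\Psi_{y'}A',\qquad A(t,0)=0,\quad A'(t,0)=\mathrm{Id}.
\end{equation*}
By the above, the coefficients have bounded $t$--derivatives at $t_0$. The matrix $A(t,\ell)$ is the differential of the map $y'(0)\mapsto y(\ell)$. Consequently, $J_t(p,q)/\det A(t,\ell)$ is a fixed smooth positive function of the slopes $y'(t,0)$, $y'(t,\ell)$ and of the coefficients of $m_t$ at $p$ and $q$. Its logarithm has bounded $t$--derivatives at $t_0$. With $U=A'A^{-1}$, it remains to consider
\begin{equation}
\label{eqn:LogDet}
\log\det A(t,\ell)=\log\det A(t,1)+\int_1^\ell\tr U(t,s)\,ds.
\end{equation}
By Gronwall's lemma on $[0,1]$, and because $A(t_0,1)^{-1}$ is bounded by Rauch's theorem, $\log\det A(t,1)$ and $U(t,1)$ have bounded $t$--derivatives at $t_0$. By Riccati comparison, $U_0=U(t_0,\cdot)$ is symmetric with $U_0\geq\kappa$, and is bounded on $[1,\ell]$. Differentiate the equation $U'+U^2=\Psi_y+\Psi_{y'}U$ and recall that $\Psi_{y'}=0$ at $t_0$. For $U_j=\partial_t^jU|_{t_0}$ this gives
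\begin{equation*}
U_j'+U_0U_j+U_jU_0=Z_j,
\end{equation*}
where $Z_j$ is a polynomial with bounded coefficients in $U_0,\dots,U_{j-1}$. In the Hilbert--Schmidt norm, it follows that
\begin{equation}
\label{eqn:Riccati}
|U_j(s)|\leq\e^{-2\kappa(s-1)}|U_j(1)|+\int_1^s\e^{-2\kappa(s-s')}|Z_j(s')|\,ds'.
\end{equation}
By induction the $U_j$ are bounded on $[1,\ell]$, and (ii) follows from (\ref{eqn:LogDet}).

For (iii), by symmetry it suffices to move $q$. The radial derivative is $\tr U_0(\ell)$, which is bounded. For a transverse derivative, keep the metric $m_{t_0}$, move $q$ to $(\ell,\tau v)$ with $|v|=1$, and repeat the above computation for the first derivative in $\tau$. Now $y_1$ is the Jacobi field with $y_1(0)=0$ and $y_1(\ell)=v$. It satisfies $y_1'=U_0y_1$, and hence $|y_1|+|y_1'|\prec\e^{-\kappa(\ell-s)}$. Since the metric does not move, $|Z_1|\prec|y_1|+|y_1'|$. Then (\ref{eqn:Riccati}) gives $\int_1^\ell|U_1|\,ds\prec1$, and the other terms are bounded as before.
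\end{proof}

\section{Approximation of the Liouville current}
\label{sect:Approx}

We first isolate the properties that the estimates will use. Let $B$ be an open ball centered at $0$ in a real Banach space. Let $(L_t)_{t\in B}$ be positive Radon measures on $G$ such that the mass of each compact set is bounded independently of $t$, and let $K\subset G$ be compact.

An \emph{approximation scheme over $K$} consists of a visual distance $\delta$ and of Borel maps $P_t^n:G\to G$, defined for all $t\in B$ and all integers $n\geq n_0$, such that the measures $L_t^n=(P_t^n)_*L_t$ have the following properties for some constants $C_0,C_1,\dots$
\begin{enumerate}
\item[(A1)] $\delta(P_t^nh,h)\leq C_0\e^{-n}$ for every $h\in G$.
\item[(A2)] On $K$, we have $dL_t^n(h)=\e^{g_n(t,h)}\,dL_0^n(h)$, where $g_n$ is Borel in $h$ and smooth in $t$, vanishes for $t=0$, and satisfies $\|D^jg_n(t,h)\|\leq C_jn$ for every $j\geq1$.
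\end{enumerate}
The scheme has \emph{bounded distortion} if, in addition:
\begin{enumerate}
\item[(A3)] For every $\Lambda>0$ there is a $C(\Lambda)$ such that, for $n$ large, $|g_n(t,h)-g_n(t,h')|\leq C(\Lambda)$ whenever $t\in B$, $h,h'\in K$ and $\delta(h,h')\leq\Lambda\e^{-n}$.
\end{enumerate}
By (A1), for $n$ large the sets $(P_t^n)^{-1}(K)$ lie in a fixed compact neighborhood of $K$. Hence, for every bounded Borel function $\psi$ vanishing outside $K$,
\begin{equation}
\label{eqn:Approx}
L_t^n(K)\prec1,\qquad L_t(\psi)-L_t^n(\psi)\prec\osc_\delta(\psi,C_0\e^{-n}).
\end{equation}

\begin{proposition}
\label{prop:SchemeM}
Let $m_t$ be a smooth family of negatively curved metrics on $M$, defined near $t=0$. If $B$ is small enough, the Liouville currents $(L_t)_{t\in B}$ admit an approximation scheme with bounded distortion over every compact $K$.
\end{proposition}

\begin{proof}
Let $\delta$ be the visual distance of $m_0$ with exponent $\kappa$ and base point $O$. Set $r=\dist_0(O,\cdot)$ and $f=\cosh\kappa r$. The function $f$ is smooth and proper, $|df|_0\leq\kappa f$, and $\Hess_0f\geq\kappa^2f\,m_0$ by comparison. The Levi-Civita connections of $m_t$ and $m_0$ differ by $O(|t|)$. We can therefore choose $B$ so that, for $t\in B$,
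\begin{equation*}
\tfrac14m_0\leq m_t\leq4m_0,\qquad\Hess_tf\geq\tfrac14\kappa^2f\,m_t.
\end{equation*}
Along a unit speed $m_t$--geodesic $h$ we then have $f''\geq\kappa^2f/4$. In particular $f$ is strictly convex along $h$. If $f_h$ denotes its minimum, integration gives
\begin{equation}
\label{eqn:Convex}
(f')^2\geq\tfrac14\kappa^2(f^2-f_h^2).
\end{equation}

Let $\pr:\widetilde M-\{O\}\to\partial_\infty\widetilde M$ be the radial projection for $m_0$. Gromov products do not decrease along rays issued from $O$. Hence, if $\dist_0(z,z')\leq2$,
\begin{equation*}
\delta(\pr z,\pr z')\leq\e^{-\kappa(z|z')}\leq\e^{2\kappa}/f(z).
\end{equation*}
Suppose that $h(s_0)\neq O$ and $f'\geq0$ at $s_0$. Then $f(h(s_0+s))\geq f(h(s_0))\cosh(\kappa s/2)$ for $s\geq0$. Summing the previous bound over integer values of $s$, we obtain
\begin{equation}
\label{eqn:EndPoint}
\delta\bigl(\pr h(s_0),h(+\infty)\bigr)\prec1/f(h(s_0)).
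\end{equation}
Applied in both directions at the minimum of $f$, this gives $\delta(h(-\infty),h(+\infty))\prec1/f_h$, which also holds trivially if $h$ passes through $O$. So $f_h$ is bounded, uniformly in $t$, when $h$ ranges over a compact subset of $G$. These geodesics all cross a fixed sphere, and their total $L_t$--mass is therefore uniformly bounded.

Let $\Sigma_n$ be the sphere $r=n/\kappa$. If the $m_t$--geodesic $h$ meets the open ball bounded by $\Sigma_n$, it enters it at one point $p$ and leaves it at one point $q$, transversely. In this case set $P_t^nh=(\pr p,\pr q)$. Otherwise set $P_t^nh=h$. Since $f=\cosh n$ on $\Sigma_n$, (A1) follows from (\ref{eqn:EndPoint}).

Let $K'$ be a compact neighborhood of $K$. For $n$ large, $K'$ contains $(P_t^n)^{-1}(K)$, and all geodesics of $K'$ meet the open ball. By strict convexity, any two distinct points of $\Sigma_n$ are the entry and exit points of exactly one $m_t$--geodesic. Thus (\ref{eqn:Area}) gives the density of $L_t^n$ at $(\pr p,\pr q)\in K$, and
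\begin{equation}
\label{eqn:gn}
g_n=\log\frac{J_0(p,q)}{J_t(p,q)}+\sum_{z\in\{p,q\}}\Bigl(\log\frac{\cos\theta_t(z)}{\cos\theta_0(z)}+\log\frac{d\mathrm{area}_t}{d\mathrm{area}_0}(z)\Bigr).
\end{equation}
The points $p,q\in\Sigma_n$ in this formula do not depend on $t$.

The $m_t$--geodesic $h$ through $p$ and $q$ belongs to $K'$, so $f_h\prec1$. Hence $\dist_t(p,q)\asymp n$ and, by (\ref{eqn:Convex}), $\cos\theta_t=|f'|/|df|_t\geq1/8$ at $p$ and $q$ for $n$ large. By Lemma~\ref{lem:Jacobi}(i), the sum in (\ref{eqn:gn}) is bounded, together with each of its $t$--derivatives. Now (A2) follows from Lemma~\ref{lem:Jacobi}(ii).

Finally, if $p,p'\in\Sigma_n$ and $\delta(\pr p,\pr p')\leq\Lambda\e^{-n}$, Gromov hyperbolicity bounds $\dist_0(p,p')$ in terms of $\Lambda$. So (A3) follows from Lemma~\ref{lem:Jacobi}(iii).
\end{proof}

We turn to the hyperbolic plane, in the upper half-plane model. For $\mu$ in the open unit ball of $L^\infty(\mathbb C)$, let $w^\mu$ be the quasiconformal homeomorphism with Beltrami coefficient $\mu$ which fixes $0$, $1$, $\infty$. For each $z\in\mathbb C$, the map $\mu\mapsto w^\mu(z)$ is holomorphic \cite{AB}. Let $E$ be the real Banach space of the $\mu$ with $\mu(\bar z)=\overline{\mu(z)}$. When $\mu\in E$, the map $w^\mu$ preserves $\R$, and the Liouville current $L_\mu$ is the pull back by $w^\mu$ of the measure $2\,dx\,dy/(x-y)^2$.

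\begin{proposition}
\label{prop:SchemeH}
Let $B\subset E$ be the ball of radius $\rho<1$, and let $K$ be the product of two disjoint compact intervals of $\R$. Then $(L_\mu)_{\mu\in B}$ admits an approximation scheme over $K$.
\end{proposition}

\begin{proof}
For each $\rho'<1$, the $w^\mu$ with $\|\mu\|\leq\rho'$ form a compact family of homeomorphisms of the sphere. This bounds the masses of compact sets. Divide $K$ into $9^n$ congruent boxes $Q$. Let $P_\mu^n$ send each box to its center, with any convention on the edges, and be the identity outside $K$. Then (A1) holds.

For $(x,y)\in K$, let $u_{x,y}(\mu)$ be the branch of $\log\frac{w^\mu(x)-w^\mu(y)}{x-y}$ on the unit ball of $L^\infty(\mathbb C)$ which vanishes at $0$. On every smaller ball its real part is bounded uniformly in $(x,y)$, by compactness. By the Borel--Carath\'eodory inequality on complex lines through $0$, so is its modulus. For $Q=[x,x']\times[y,y']$ and $\mu\in B$, the mass $L_\mu(Q)$ is twice the logarithm of a cross-ratio, and is equal to
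\begin{equation*}
\ell_Q(\mu)=L_0(Q)+2\bigl(u_{x,y}+u_{x',y'}-u_{x,y'}-u_{x',y}\bigr)(\mu).
\end{equation*}
The function $\ell_Q$ is holomorphic on the unit ball of $L^\infty(\mathbb C)$, and is bounded on each smaller ball independently of $Q$ and $n$. It has no zero, because $\exp(\ell_Q/2)$ is the cross-ratio of four distinct points and so differs from $1$.

For $h\in Q$, let $g_n(\mu,h)$ be the branch of $\log(\ell_Q(\mu)/L_0(Q))$ which vanishes at $0$. Since $L_0(Q)\asymp9^{-n}$, its real part is at most a constant times $n$ on each smaller ball. The Borel--Carath\'eodory and Cauchy inequalities now give (A2).
\end{proof}

\section{The main estimate}
\label{sect:MainEst}

\begin{proposition}
\label{prop:Upper}
Suppose that $(L_t)_{t\in B}$ admits an approximation scheme over $K$. Let $B'$ be a smaller concentric ball, and let $\psi$ be a H\"older function of exponent $\nu$ with support in $K$. Then $t\mapsto L_t(\psi)$ is smooth on $B'$. For every $k\geq0$ and $n\geq1$, and uniformly on $B'$,
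\begin{equation}
\label{eqn:Upper}
\|D^kL_t(\psi)\|\prec n^{k/2}\qquad\text{if }\|\psi\|_\infty\leq1\text{ and }\|\psi\|_\nu\leq\e^n.
\end{equation}
Moreover, there is a $c>0$ independent of $\psi$ such that, for $N$ large,
\begin{equation}
\label{eqn:Tail}
\|D^kL_t(\psi)-D^kL_t^N(\psi)\|\prec\e^{-cN}\|\psi\|_\nu.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\|\psi\|_\infty\leq1$ and $\|\psi\|_\nu\leq\e^n$. By (A2), the function $F_N(t)=L_t^N(\psi)$ is smooth and can be differentiated under the integral sign. Choose $\tau_0>0$ so that $B$ contains the $2\tau_0$--neighborhood of $B'$.

Let $t$ be in the $\tau_0$--neighborhood of $B'$, let $v$ be a unit vector, and let $N\geq\tau_0^{-2}$ be large. Set $X(h)=N^{-1/2}\partial_vg_N(t,h)$. By Taylor's formula and (A2),
\begin{equation*}
g_N(t\pm N^{-1/2}v,h)\geq g_N(t,h)\pm X(h)-C_2.
\end{equation*}
Exponentiate, integrate, and use (\ref{eqn:Approx}). This gives
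\begin{equation}
\label{eqn:ExpMoment}
\int_K\e^{|X|}\,dL_t^N\leq\e^{C_2}\bigl(L^N_{t+N^{-1/2}v}(K)+L^N_{t-N^{-1/2}v}(K)\bigr)\prec1.
\end{equation}
The quotient $\partial_v^k\e^{g_N}/\e^{g_N}$ is a fixed linear combination of products $\prod_i\partial_v^{j_i}g_N$ with $j_i\geq1$ and $\sum j_i=k$. A factor with $j_i=1$ is equal to $N^{1/2}X$. A factor with $j_i\geq2$ is $\prec N\leq N^{j_i/2}$. The quotient is therefore $\prec N^{k/2}(1+|X|)^k$. By (\ref{eqn:ExpMoment}) and polarization,
\begin{equation}
\label{eqn:FN}
\|D^kF_N(t)\|\prec N^{k/2}\qquad\text{for every }k.
\end{equation}

Since $d$ and $\delta$ are H\"older equivalent, (\ref{eqn:Approx}) provides an $\alpha>0$ such that $L_t(\psi)-F_N(t)\prec\varepsilon_N$, where $\varepsilon_N=\e^{n-\alpha N}$. Choose $N_1\asymp n$ so that (\ref{eqn:FN}) holds and $\varepsilon_N\leq1$ for $N\geq N_1$. For a smooth function $u$ on $[0,\tau]$, comparison of $u^{(k)}(0)$ with a $k$--th difference quotient gives
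\begin{equation*}
u^{(k)}(0)\prec\tau^{-k}\sup|u|+\tau\sup|u^{(k+1)}|.
\end{equation*}
Apply this to $u(s)=(F_{N+1}-F_N)(t+sv)$, with $t\in B'$ and $\tau=\tau_0N^{-1/2}\varepsilon_N^{1/(k+1)}$. Using (\ref{eqn:FN}) at order $k+1$, we find
\begin{equation*}
\|D^k(F_{N+1}-F_N)(t)\|\prec N^{k/2}\varepsilon_N^{1/(k+1)}.
\end{equation*}
The sum of the right hand sides over $N\geq N_1$ is $\prec N_1^{k/2}$. Thus $F_N$ converges to $L_t(\psi)$ uniformly on $B'$ with all its derivatives, and (\ref{eqn:Upper}) follows from (\ref{eqn:FN}) for $N=N_1$. For (\ref{eqn:Tail}), normalize $\|\psi\|_\nu=1$, take $n=1$, and sum from $N$ on.
\end{proof}

\section{Sharpness of the main estimate}
\label{sect:Sharp}

In this section $m_t$ is a smooth family of negatively curved metrics on the closed manifold $M$, the parameter $t$ is real, and we use the schemes of Proposition~\ref{prop:SchemeM}. A dot denotes the derivative at $t=0$.

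We begin with a criterion for non-degeneracy. For $\gamma\neq1$ in $\pi_1(M)$, let $\lambda_t(\gamma)$ be the logarithm of the unstable jacobian of the corresponding closed $m_t$--geodesic. It is the integral over one period of $\tr U^+$, where $U^+$ is the positive periodic solution of the Riccati equation $U'+U^2+R=0$, and it is smooth in $t$. On a hyperbolic surface it is the length of the geodesic. These numbers are the subject of \cite{BEHLW}.

\begin{proposition}
\label{prop:Periodic}
If $\dot\lambda(\gamma)\neq0$ for some $\gamma$, the family is non-degenerate at $0$. Every negatively curved metric $m_0$ on $M$ belongs to such a family.
\end{proposition}

\begin{proof}
Let $\chi^-,\chi^+:\partial_\infty\widetilde M\to[0,1]$ be Lipschitz functions with disjoint supports, equal to $1$ near the repelling and the attracting fixed point of $\gamma$ respectively. Set $\chi_i(x,y)=\chi^-(\gamma^ix)\chi^+(\gamma^{-i}y)$. For $i$ large, these functions have support in a fixed compact subset of $G$. Their Lipschitz constants grow at most exponentially. We claim that, for each fixed $t$,
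\begin{equation}
\label{eqn:Rate}
\lim_{i\to\infty}\frac1{2i}\log L_t(\chi_i)=-\lambda_t(\gamma).
\end{equation}
Take $z$ on the $m_t$--axis of $\gamma$, and let $E_i$ be the set of $m_t$--geodesics which meet the unit balls about $\gamma^{-i}z$ and $\gamma^iz$, in this order. By the north-south dynamics of $\gamma$, there is an $i_0$ such that $1_{E_{i+i_0}}\leq\chi_i\leq1_{E_{i-i_0}}$ for $i$ large. Integrate (\ref{eqn:Volume}) over the product of these two balls, and then over the product of the concentric balls of radius $2$. With Lemma~\ref{lem:Jacobi}(iii), this gives $L_t(E_i)\asymp1/J_t(\gamma^{-i}z,\gamma^iz)$. The claim now follows from (\ref{eqn:LogDet}), because along the axis $U$ is asymptotic to $U^+$.

Suppose that $\dot L=bL_0$ with $b\in\R$. Take $N=Ci$, where $C$ is a large integer independent of $t\in B'$. By (\ref{eqn:Tail}) and (\ref{eqn:Rate}), as $i\to\infty$ with $t$ fixed,
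\begin{equation*}
L_t^N(\chi_i)=(1+o(1))L_t(\chi_i),\qquad\int\chi_i\,\dot g_N\,dL_0^N=(b+o(1))L_0^N(\chi_i).
\end{equation*}
Since $g_N(t,\cdot)\geq t\dot g_N-C_2Nt^2$, Jensen's inequality gives
\begin{equation*}
\log\frac{L_t^N(\chi_i)}{L_0^N(\chi_i)}\geq t(b+o(1))-C_2Nt^2.
\end{equation*}
Divide by $2i$ and pass to the limit. We get $\lambda_t(\gamma)\leq\lambda_0(\gamma)+CC_2t^2/2$ for small $t$ of either sign, so that $\dot\lambda(\gamma)=0$. This proves the first statement.

For the second, let $\gamma$ correspond to a shortest closed geodesic of $m_0$, which is embedded. Take $m_t=\e^{tu}m_0$, where the smooth function $u$ is the squared distance to this geodesic in a neighborhood of it. The curve remains a geodesic, with the same length and parallel transport, and $R$ becomes $R-t\,\mathrm{Id}$. The derivative $V$ of $U^+$ at $t=0$ is the periodic solution of $V'+U^+V+VU^+=\mathrm{Id}$. It is positive definite, and so $\dot\lambda(\gamma)>0$.
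\end{proof}

For the rest of the section, assume that the family is non-degenerate at $0$. Let $T^1\widetilde M$ be the unit tangent bundle of $m_0$. Choose a smooth function $\beta\geq0$ on it, with compact support, whose translates under $\pi_1(M)$ add up to $1$. Let $K_0\subset G$ be the compact set of geodesics which meet the support of $\beta$. Choose a Lipschitz function $\chi:G\to[0,1]$ with compact support which is equal to $1$ on $K_0$. Finally, let $K$ be a compact neighborhood of the support of $\chi$. This is the set $K$ of Theorem~\ref{thm:Main}(b) and (c), and we use the approximation scheme over it.

\begin{lemma}
\label{lem:Fisher}
There is a $c>0$ such that $\int_{K_0}\dot g_n^2\,dL_0^n\geq cn$ for $n$ large.
\end{lemma}

\begin{proof}
Parametrize each $m_0$--geodesic by arc length from its point closest to $O$. This identifies $T^1\widetilde M$ with $G\times\R$ by a locally bi-H\"older homeomorphism. The measure $dL_t\,ds$ descends to a finite measure $\widehat L_t$ on $T^1M$, which is invariant under the geodesic flow $\Theta^s$ of $m_0$. For $t=0$ it is the Liouville measure. For a function $u$ on $T^1M$ with lift $\widetilde u$, set $\overline u(h)=\int_\R(\beta\widetilde u)(h,s)\,ds$. Then $\overline u$ has support in $K_0$, and $L_t(\overline u)=\widehat L_t(u)$.

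By non-degeneracy, there is a compactly supported H\"older function $\varphi$ with $L_0(\varphi)=0$ and $\dot L(\varphi)=1$. Take $\eta\in C_c^\infty(\R)$ with integral $1$. The sum of the translates of $\varphi(h)\eta(s)$ under $\pi_1(M)$ defines a H\"older function $u$ on $T^1M$, with $\widehat L_t(u)=L_t(\varphi)$ for all $t$. For $T\geq1$, set
\begin{equation*}
u_T=\int_0^Tu\circ\Theta^s\,ds,\qquad\xi_T=\overline{u_T}.
\end{equation*}
Invariance under the flow gives $L_t(\xi_T)=TL_t(\varphi)$, and so $\dot L(\xi_T)=T$. Also, $\|\xi_T\|_\nu\prec\e^{CT}$ for some $\nu$ and $C$.

Liverani \cite[Corollary~2.5]{Liv} proved that, for a smooth contact Anosov flow, the correlations of H\"older functions with respect to the contact volume decay exponentially. Since $\widehat L_0(u)=0$, this implies that $\widehat L_0(u_T^2)\prec T$. By the Cauchy--Schwarz inequality, $L_0(\xi_T^2)\prec T$.

Take $T=\varepsilon n$, with $\varepsilon>0$ so small that the errors in (\ref{eqn:Tail}) for $\xi_T$ and $\xi_T^2$, with $N=n$ and $k\leq1$, tend to $0$. Then $L_0^n(\xi_T^2)\prec n$, and
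\begin{equation*}
\bigl(\varepsilon n+o(1)\bigr)^2=\Bigl(\int\xi_T\,\dot g_n\,dL_0^n\Bigr)^2\prec n\int_{K_0}\dot g_n^2\,dL_0^n.\qedhere
\end{equation*}
\end{proof}

Choose $a\geq1$ such that $d(h,h')\leq\e^{-an}$ implies $\delta(h,h')\leq\e^{-n}$ for $n$ large.

\begin{proposition}
\label{prop:Lower}
For every $k\geq1$ there is a $c>0$ with the following property. For $n$ large, there are functions $\psi_n,\psi_n^*:G\to[-1,1]$, with support in $K$ and Lipschitz constants at most $2\e^{an}$, such that:
\begin{enumerate}
\item[(i)] $\frac{d^k}{dt^k}L_t(\psi_n)|_{t=0}\geq c\,n^{k/2}$;
\item[(ii)] $L_0(\psi_n^*)\geq c$, and $|L_t(\psi_n^*)|\leq c^{-1}\e^{-cnt^2}$ for $|t|\leq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conclusions become weaker as $c$ decreases. It therefore suffices to show that every sequence of integers $n\to\infty$ has a subsequence along which they hold for some $c>0$.

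\emph{The limit measure.} On $K$, set $X_n=n^{-1/2}\dot g_n$ and $Y_n=n^{-1}\ddot g_n$. By (A2), $Y_n$ is uniformly bounded and
\begin{equation}
\label{eqn:Quadratic}
g_n(s/\sqrt n,\cdot)=sX_n+\tfrac12s^2Y_n+O\bigl(|s|^3n^{-1/2}\bigr).
\end{equation}
Let $\sigma_n$ be the image of the measure $\chi L_0^n$ under $(X_n,Y_n)$. It is a measure on $\R^2$, whose coordinates we call $X$ and $Y$. By (\ref{eqn:Approx}) and (\ref{eqn:Quadratic}), $\int\e^{s|X|}\,d\sigma_n$ is bounded as $n\to\infty$, for each $s$. Pass to a subsequence along which $\sigma_n$ converges weakly to a finite measure $\sigma$. The integrals of continuous functions of at most exponential growth then converge too. Since $L^n_{s/\sqrt n}(\chi)\to L_0(\chi)$, and by Lemma~\ref{lem:Fisher},
\begin{equation}
\label{eqn:Limit}
\int\e^{sX+s^2Y/2}\,d\sigma=\sigma(\R^2)\quad\text{for all }s\in\R,\qquad\int X^2\,d\sigma>0.
\end{equation}
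Letting $s\to\infty$, Fatou's lemma shows that $Y\leq0$ almost everywhere. Differentiating twice at $s=0$ gives $\int Y\,d\sigma=-\int X^2\,d\sigma$. Hence
\begin{equation}
\label{eqn:Negative}
\sigma(\{Y<0\})>0.
\end{equation}

Consider the polynomial $p_k(X,Y)=\partial_s^k\,\e^{sX+s^2Y/2}|_{s=0}$. We claim that it does not vanish $\sigma$--almost everywhere. It is the sum of $X^k$ and of a combination of the $X^{k-2i}Y^i$ with $i\geq1$. Its zero set is therefore contained in a region $X^2\leq C|Y|$. On the part of this region where $Y\leq0$, the function $\e^{sX+s^2Y/2}$ is at most $\e^{C/2}$, and tends to the indicator of $\{Y=0\}$ as $s\to\infty$. If $p_k$ vanished almost everywhere, dominated convergence in (\ref{eqn:Limit}) would give $\sigma(\{Y=0\})=\sigma(\R^2)$. This contradicts (\ref{eqn:Negative}) and proves the claim.

\emph{The test functions.} Let $h,h'\in K$ with $\delta(h,h')\leq\Lambda\e^{-n}$. Apply (A3) and (\ref{eqn:Quadratic}) at $s$ and at $-s$, for a fixed $s>0$. This gives, uniformly in $h$ and $h'$,
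\begin{equation*}
|X_n(h)-X_n(h')|\leq\frac{C(\Lambda)}s+o(1),\qquad|Y_n(h)-Y_n(h')|\leq\frac{2C(\Lambda)}{s^2}+o(1).
\end{equation*}
As $s$ is arbitrary, both differences tend to $0$ uniformly.

Given a continuous $\Phi:\R^2\to[-1,1]$ with compact support, let $\phi_n=\chi\,\Phi(X_n,Y_n)$, extended by $0$ outside $K$. We have just shown that $\osc_\delta(\phi_n,\Lambda\e^{-n})\to0$ for every $\Lambda$. Let $\psi_n^\Phi=\phi_n^{[r]}$ be given by Lemma~\ref{lem:Reg} with $r=\e^{-an}$. It has the required support, bound and Lipschitz constant, and $\|\psi_n^\Phi-\phi_n\|_\infty\to0$. By (\ref{eqn:Approx}) and (\ref{eqn:Quadratic}), for each $s$,
\begin{equation*}
L_{s/\sqrt n}(\psi_n^\Phi)=L^n_{s/\sqrt n}(\phi_n)+o(1)\longrightarrow\int\Phi\,\e^{sX+s^2Y/2}\,d\sigma.
\end{equation*}
By (\ref{eqn:Upper}), each $s$--derivative of the left hand side is bounded on $[-1,1]$ independently of $n$. The derivatives therefore converge as well, and
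\begin{equation*}
n^{-k/2}\frac{d^k}{dt^k}L_t(\psi_n^\Phi)\Big|_{t=0}\longrightarrow\int\Phi\,p_k\,d\sigma.
\end{equation*}
By the claim, we can choose $\Phi$ so that this limit is positive. Then $\psi_n=\psi_n^\Phi$ satisfies (i).

For (ii), use (\ref{eqn:Negative}) to choose another $\Phi\geq0$, with $\int\Phi\,d\sigma>0$ and with support in $\{|X|\leq b,\ Y\leq-1/b\}$ for some $b>0$. Let $\psi_n^*=\psi_n^\Phi$. Then $L_0(\psi_n^*)\to\int\Phi\,d\sigma$. On the set $W$ where $\phi_n\neq0$, and for $|t|$ smaller than a constant,
\begin{equation*}
g_n(t,\cdot)\leq b\sqrt n\,|t|-\frac{nt^2}{2b}+C_3n|t|^3\leq2b^3-\frac{nt^2}{8b}.
\end{equation*}
Let $W'$ be the $2C_0\e^{-n}$--neighborhood of $W$ for $\delta$, which is contained in $K$ for $n$ large. By (A3), the same bound holds on $W'$ up to an additive constant. By (A1),
\begin{equation*}
0\leq L_t(\psi_n^*)\leq L_t(W)\leq L_t^n(W')\prec\e^{-nt^2/(8b)}.\qedhere
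\end{equation*}
\end{proof}

\section{Summation over scales}
\label{sect:Sum}

The bound $n^{k/2}$ changes only by a constant factor when $n$ is doubled. The natural scales are consequently $r_j=\exp(-2^j)$, for $j\geq0$. Cutting the integral $I_k(\omega)$ at these points and using the monotonicity of $\omega$, we see that
\begin{equation}
\label{eqn:Series}
I_k(\omega)<\infty\quad\Longleftrightarrow\quad\sum_j2^{jk/2}\omega(r_j)<\infty.
\end{equation}

\begin{proposition}
\label{prop:Sum}
Suppose that $(L_t)_{t\in B}$ admits an approximation scheme over $K$, and that $I_k(\omega)<\infty$. Let $B'$ be a smaller concentric ball. The functions $t\mapsto L_t(\varphi)$, for $\varphi$ in the unit ball of $H_K^\omega$, are $C^k$ on $B'$. Their derivatives of order at most $k$ are uniformly bounded and uniformly equicontinuous there.
\end{proposition}

\begin{proof}
Set $\varphi_j=\varphi^{[r_{j+1}]}-\varphi^{[r_j]}$. By Lemma~\ref{lem:Reg}, the series $\varphi=\varphi^{[r_0]}+\sum_j\varphi_j$ converges uniformly, and its terms have support in $K$. Moreover $\|\varphi_j\|_\infty\leq2\omega(r_j)$, and the Lipschitz constant of $\varphi_j$ is at most $4r_j^{-2}$. Since $\omega(r_j)\geq\omega(1)r_j$, the estimate (\ref{eqn:Upper}) applies to $\varphi_j/(2\omega(r_j))$ with $\nu=1$ and $n\asymp2^j$. So, on $B'$ and for every $i$,
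\begin{equation*}
\|D^iL_t(\varphi_j)\|\prec2^{ji/2}\omega(r_j),\qquad\|D^iL_t(\varphi^{[r_0]})\|\prec1.
\end{equation*}
By (\ref{eqn:Series}), the series of derivatives of order $i\leq k$ converge uniformly in $t$ and in $\varphi$. Each term is equicontinuous as $\varphi$ varies, by the bound of order $i+1$. The same then holds for the sum.
\end{proof}

\begin{proposition}
\label{prop:Diverge}
Let $m_t$ be non-degenerate at $0$, let $K$ be as in Section~\ref{sect:Sharp}, and suppose that $I_k(\omega)=\infty$. There are Lipschitz functions $\zeta_J$, bounded in $H_K^\omega$, such that $\frac{d^k}{dt^k}L_t(\zeta_J)|_{t=0}\to\infty$ as $J\to\infty$.
\end{proposition}

\begin{proof}
Let $n_j=\lfloor2^{j-1}/a\rfloor$. For $j$ at least some $j_0$, Proposition~\ref{prop:Lower} provides $\psi_{n_j}$, with Lipschitz constant at most $2r_j^{-1/2}$. Set
\begin{equation*}
b_j=\omega(r_j)-\omega(r_{j+1})\geq0,\qquad\zeta_J=\sum_{j=j_0}^Jb_j\psi_{n_j}.
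\end{equation*}
Then $\|\zeta_J\|_\infty\leq\omega(1)$. Since $\omega(r_j)/r_j\leq\omega(r)/r$ when $r_j>r$,
\begin{equation*}
\osc(\zeta_J,r)\leq2\sum_{r_j\leq r}b_j+2\sum_{r_j>r}r\,\omega(r_j)\,r_j^{-1/2}\leq2\omega(r)\Bigl(1+\sum_jr_j^{1/2}\Bigr).
\end{equation*}
So the $\zeta_J$ are bounded in $H_K^\omega$. On the other hand, the $k$--th derivative of $L_t(\zeta_J)$ at $0$ is at least a positive constant times $\sum_{j=j_0}^Jb_j2^{jk/2}$. This tends to infinity because, by (\ref{eqn:Series}),
\begin{equation*}
\sum_jb_j2^{jk/2}\geq(1-2^{-k/2})\sum_jb_j\sum_{i\leq j}2^{ik/2}=(1-2^{-k/2})\sum_i2^{ik/2}\omega(r_i)=\infty.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(a) The statement is local, so we may work near $t=0$ and apply Propositions~\ref{prop:SchemeM} and~\ref{prop:Sum}. For $i\leq k$, the derivative $D^iL_t(\varphi)$ is linear in $\varphi$. By uniform boundedness, it defines an $i$--linear map $T_i(t)$ with values in $(H_K^\omega)^*$. By equicontinuity, $T_i$ is continuous in norm. By equicontinuity and the mean value inequality, $T_{i+1}$ is the Fr\'echet derivative of $T_i$ for $i<k$. This proves (a). The argument applies equally to a parameter in a Banach space.

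(b) Take $K$ as in Section~\ref{sect:Sharp}, and suppose that $t\mapsto L_t(\varphi)$ is $k$ times differentiable at $0$ for every $\varphi\in H_K^\omega$. By Taylor's formula, the continuous linear forms
\begin{equation*}
\varphi\longmapsto N^k\sum_{i=0}^k(-1)^{k-i}\binom ki L_{i/N}(\varphi)
\end{equation*}
converge pointwise to $\varphi\mapsto\frac{d^k}{dt^k}L_t(\varphi)|_{t=0}$ as $N\to\infty$. By the Banach--Steinhaus theorem, the limit is bounded on the unit ball of $H_K^\omega$. Proposition~\ref{prop:Diverge} then shows that $I_k(\omega)<\infty$.

(c) With the same $K$, suppose that $t\mapsto L_t(\varphi)$ is real analytic at $0$ for every $\varphi\in H_K^\omega$. For $j$ large, let $\mathcal E_j$ be the set of those $\varphi$ for which the restriction of this function to $(-1/j,1/j)$ extends holomorphically to the disk of radius $1/j$, with modulus at most $j$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $H_K^\omega$. By Baire's theorem, one of them is a neighborhood of $0$. Hence there is an $\varepsilon>0$ such that every $L_t(\varphi)$ extends to the disk of radius $\varepsilon$, with modulus $\prec\|\varphi\|_\omega$. We may take $\varepsilon$ smaller than the constant $c$ of Proposition~\ref{prop:Lower} for $k=1$.

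Apply this to $\psi_n^*$. By concavity,
\begin{equation*}
\osc(\psi_n^*,r)\leq2\min\{1,\e^{an}r\}\leq2\omega(r)/\omega(\e^{-an}),
\end{equation*}
so that $\|\psi_n^*\|_\omega\prec1/\omega(\e^{-an})$. Slit the disk along $[\varepsilon/3,\varepsilon/2]$, and let $\vartheta\in(0,1)$ be the harmonic measure of the slit seen from $0$. The two-constants theorem and Proposition~\ref{prop:Lower}(ii) give
\begin{equation*}
c\leq L_0(\psi_n^*)\prec\e^{-\vartheta cn\varepsilon^2/9}\,\omega(\e^{-an})^{-(1-\vartheta)}.
\end{equation*}
Thus $\omega(\e^{-an})$ decays exponentially in $n$. As $\omega$ is monotone, $\omega(r)=O(r^\nu)$ for some $\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Teich}]
Suppose that $I_k(\omega)<\infty$, and first let $K$ be a box as in Proposition~\ref{prop:SchemeH}. For $\gamma\in\mathrm{PSL}_2(\R)$ we have $L_\mu(\varphi\circ\gamma)=L_{\gamma\cdot\mu}(\varphi)$, where $\gamma\cdot\mu$ is the Beltrami coefficient of $w^\mu\circ\gamma^{-1}$. The map $\mu\mapsto\gamma\cdot\mu$ is a linear isometry of $E$. So the conclusion of Proposition~\ref{prop:Sum} holds, on every ball of radius less than $1$ about $0$, for the whole family of functions $\mu\mapsto L_\mu(\varphi\circ\gamma)$ with $\|\varphi\|_\omega\leq1$ and $\gamma\in\mathrm{PSL}_2(\R)$.

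A general compact $K$ is covered by the interiors of finitely many images of such boxes under $\mathrm{PSL}_2(\R)$, and a Lipschitz partition of unity extends the conclusion to $K$. As in the proof of Theorem~\ref{thm:Main}(a), it follows that $\mu\mapsto L_\mu$ is $C^k$ on the unit ball of $E$, for the norm (\ref{eqn:Uniform}). The projection from the $\Gamma$--invariant Beltrami coefficients on $\mathbb H^2$ to $\mathcal T(S)$ has local holomorphic sections \cite[Chapter~6]{GL}. Composing with these sections proves the first part of the theorem.

Now let $S$ be closed. Take any real analytic curve in $\mathcal T(S)$ with non-zero velocity at $t=0$, and represent it near $0$ by a smooth family of hyperbolic metrics. The differentials of the length functions of closed geodesics span each cotangent space of $\mathcal T(S)$ \cite{Wol}. Hence $\dot\lambda(\gamma)\neq0$ for some $\gamma$, and the family is non-degenerate by Proposition~\ref{prop:Periodic}. By Theorem~\ref{thm:Main}(b), the condition $I_k(\omega)<\infty$ is necessary for $L$ to be $C^k$. By Theorem~\ref{thm:Main}(c), the condition $\omega(r)=O(r^\nu)$ is necessary for $L$ to be real analytic.

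Conversely, if $\omega(r)=O(r^\nu)$, then $H_K^\omega$ embeds continuously in the space of H\"older functions of exponent $\nu$ with support in $K$, and $L$ is real analytic by Otal's theorem \cite{Ota}.
\end{proof}

\end{document}
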